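# A converse to the collapsing scheme theorem, and two-sided finiteness of one-relation monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Steinberg proved that a left guarded (respectively guarded) collapsing scheme of finite type on the nerve $BM$ makes a monoid $M$ of type left-$F_\infty$ (respectively bi-$F_\infty$). We replace both implications by equivalences. A countable monoid is left-$F_\infty$ if and only if $B(M\times\mathbb Z)$ has a left guarded scheme of finite type. A guarded scheme of finite type exists on $B(M\times\mathbb Z)$ if and only if $M$ has finite derivation type and is bi-$FP_\infty$. We also show that every one-relation monoid satisfies these conditions. This proves the conjecture of Gray and Steinberg that all one-relation monoids are bi-$FP_\infty$.

## 1. Introduction

The $q$-simplices of the nerve $BM$ are the tuples $(m_1,\dots,m_q)$ of elements of $M$. A *cell* is a nondegenerate simplex. A *collapsing scheme* [B92] divides the cells into essential, redundant and collapsible cells. It pairs each redundant cell $\rho$ bijectively with a collapsible cell $\tau$ such that $\rho=d_i\tau$. The relation "is a redundant face $d_j\tau$, $j\ne i$, of the partner of" must be well founded.

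The scheme is *left guarded* if always $i>0$, and *guarded* if always $0<i<\dim\tau$. For $n\le\infty$, we call it *$n$-finite* if it has finitely many essential cells in each dimension $\le n$.

### Previous results

The main theorem of [GS] (Theorems 9.6, 9.7, 10.2 and Corollaries 10.3, 11.2) gives the following.

> If $BM$ has an $n$-finite left guarded scheme, then $M$ is left-$F_n$. If it has an $n$-finite guarded scheme, then $M$ is bi-$F_n$. In particular, a monoid with a finite complete rewriting system is bi-$F_\infty$.

The homological forms of the last statement are due to Anick [An] and Kobayashi [K05]. Such monoids also have finite derivation type, FDT [SOK], and polygraphic resolutions of finite type [GM]. Recently Henry [He] observed that guarded schemes correspond to attachments of inner horns, and deduced that these monoids have presentations of finite type as $\infty$-categories. These results give sufficient conditions. I know of no earlier converse for collapsing schemes.

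One-relation monoids are a central test case, since the existence of finite complete rewriting systems for them is a long-standing problem. They have FDT [K00] and are left- and right-$FP_\infty$ [GS2]. Gray and Steinberg [GS3] proved that $\langle A\mid u=v\rangle$ is bi-$FP_\infty$ when no nonempty word is both a prefix and a suffix of each of $u$ and $v$. This includes the case $v=1$. They conjecture bi-$FP_\infty$ for all one-relation monoids and call it "the remaining main open question in this area".

### New results

Call a monoid $N$ *spacious* if it has a unit $c$ and a function $\deg\colon N\to\mathbb R$ with
$$\deg(c^t)=t\quad(t\in\mathbb Z),\qquad \delta:=\sup_{x,y}|\deg(xy)-\deg x-\deg y|<\infty .$$
Every $M\times\mathbb Z$ is spacious. So is every group with a nonzero homogeneous quasimorphism, for example every group that maps onto $\mathbb Z$.

**Theorem A.** Let $1\le n\le\infty$. A countable monoid $M$ is left-$F_n$ if and only if $B(M\times\mathbb Z)$ has an $n$-finite left guarded collapsing scheme. If $M$ is spacious, the factor $\mathbb Z$ can be omitted.

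**Theorem B.** Let $3\le n\le\infty$. The following are equivalent for a monoid $M$.

1. $B(M\times\mathbb Z)$ has an $n$-finite guarded collapsing scheme.
2. $M$ has a resolution by a free CW monoid (§2) with finitely many generators in each dimension $<n$.
3. $M$ has FDT and is bi-$FP_n$.

These conditions imply that $M$ is bi-$F_n$. If $M$ is spacious, the factor $\mathbb Z$ can be omitted.

**Theorem C.** The conditions of Theorem B pass from the compression of a finite presentation (§3) to the monoid it presents. Every one-relation monoid $\langle A\mid u=v\rangle$, with $A$ finite, satisfies them for $n=\infty$. In particular, it is bi-$F_\infty$ and bi-$FP_\infty$.

In §6 we show that the factor $\mathbb Z$ in Theorem A cannot be omitted in general, so the condition in Theorem A is strictly weaker than the hypothesis in [GS]. We also construct a finitely generated inverse monoid that is bi-$F_2$ but not finitely presented. This answers the question in [GS, Remark 7.13].

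**Sources of the methods.** Section 2 follows Wall's method [Wa]. Low-dimensional forms of Lemma 2.1 are due to Kobayashi–Otto [KO] and McGlashan–Pasku–Pride [MPP]. Compression is due to Lallement and to Adian–Oganesian, and was used for finiteness properties in [K00] and [GS2]. Section 4 adapts stellar subdivision and general position from PL topology. The main new steps are the construction in §3 and Proposition 4.4.

## 2. Free CW monoids

Spaces are compactly generated, and $(-1)$-connected means nonempty.

A *free CW monoid* is a topological monoid $P$ with a CW structure and a set $C$ of cells, called *generators*, with the following property. The cells of $P$ correspond bijectively to the words $x_1\cdots x_r\in C^*$, and the characteristic map of such a cell is the product of those of the $x_i$. James's reduced product and Adams's cobar construction are the classical examples.

One can attach a new generator of dimension $k+1$ along any map $S^k\to P^{(k)}$, by a pushout of topological monoids. The result is again a free CW monoid, and all its new cells have dimension $\ge k+1$.

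We say $P$ is *over $M$* if it comes with a homomorphism to the discrete monoid $M$. It is a *resolution* of $M$ if all fibres are contractible.

The generators of dimensions 0 and 1 form a presentation of $\pi_0P$. The 2-skeleton of $P$ consists of the Squier complex of this presentation and the two-sided translates of the 2-dimensional generators. So the definition of FDT [SOK, P95] reads as follows: *$M$ has FDT if some free CW monoid over $M$ has finitely many generators and simply connected fibres.*

By Squier's invariance theorem [SOK], in that case the Squier complex of *every* finite presentation of $M$ has finitely many loops whose translates normally generate the fundamental group of each component. A repeated or trivial relation costs one extra loop.

**Lemma 2.1.** Let $P$ be a free CW monoid with $\pi_0P=M$, and let $R=\mathbb ZM$. There is a complex $K$ of free $R$-bimodules such that $K_0$ has rank one, $K_{d+1}$ has the $d$-dimensional generators as a basis, and $H_0(K)=R$. If $k\ge1$ and $H_i(P)=0$ for $0<i<k$, then
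$$H_i(K)=0\quad(0<i\le k),\qquad H_{k+1}(K)\cong H_k(P)\ \text{ as bimodules.}$$

*Proof.* The cellular chains of $P$ form a differential graded ring $\mathcal A$ whose underlying graded ring is free on $C$. Hence the kernel $\Omega$ of multiplication $\mathcal A\otimes\mathcal A\to\mathcal A$ is free, as a graded bimodule, on the elements $x\otimes1-1\otimes x$ for $x\in C$.

Let $\mathcal F$ be the mapping cone of $\Omega\to\mathcal A\otimes\mathcal A$. As a graded bimodule, $\mathcal F=\mathcal A\otimes V\otimes\mathcal A$, where $V_0=\mathbb Z$ and $V_{d+1}$ is free abelian on the $d$-dimensional generators. Put
$$G=R\otimes_{\mathcal A}\mathcal F,\qquad K=G\otimes_{\mathcal A}R.$$
The sequence $0\to\Omega\to\mathcal A\otimes\mathcal A\to\mathcal A\to0$ splits as a sequence of graded left modules. It therefore stays exact under $R\otimes_{\mathcal A}-$, so the homology of $G$ is $R$, concentrated in degree 0.

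Let $J=\ker(\mathcal A\to R)$. Then $H_0(J)=0$ and $H_i(J)=H_i(P)$ for $i>0$. Since $G$ is free as a graded right module, the sequence
$$0\to G\otimes_{\mathcal A}J\to G\to K\to0$$
is exact. Filtering $G\otimes_{\mathcal A}J=R\otimes V\otimes J$ by degree in $V$ gives a first quadrant spectral sequence with $E^2_{pq}=H_p(K\otimes_RH_q(J))$. Thus $H_i(G\otimes_{\mathcal A}J)$ vanishes for $i<k$, and equals $H_0(K)\otimes_RH_k(P)$ for $i=k$. The long exact sequence now gives $H_0(K)=R$, and then the remaining assertions. All maps respect the two actions. ∎

**Lemma 2.2.** Let $M$ have FDT and be bi-$FP_n$, and let $0\le k\le n-2$. Let $P$ be a free CW monoid over $M$ with finitely many generators and $(k-1)$-connected fibres. Then there are finitely many maps $f_i\colon S^k\to P^{(k)}$, each into one fibre, with the following property.

If $P'\supseteq P$ is a free CW monoid over $M$, the inclusion is $k$-connected, and each $f_i$ is null-homotopic in $P'$, then the fibres of $P'$ are $k$-connected.

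*Proof.* For $k=0$, take a finite set of defining relations of $M$ on the 0-dimensional generators. For $k=1$, take the loops given by Squier's invariance theorem.

Let $k\ge2$. By Lemma 2.1, $K_{k+1}\to\dots\to K_0\to R\to0$ is a partial resolution by finitely generated free bimodules. Since $M$ is bi-$FP_{k+2}$, Schanuel's lemma shows that $\ker(K_{k+1}\to K_k)$ is finitely generated. Hence $H_k(P)$ is a finitely generated bimodule.

Split a finite generating set into its components in the fibres, and represent these by spheres $f_i$ using the Hurewicz theorem. For $P'$ as stated, $H_k(P)\to H_k(P')$ is both zero and onto. The Hurewicz theorem finishes the proof. ∎

**Proposition 2.3.** Conditions (2) and (3) of Theorem B are equivalent, and they imply bi-$F_n$. In (2), the generators of dimensions 0 and 1 can be taken to be any given finite presentation of $M$.

*Proof.* Assume (2). The generators of dimension $\le2$ show that $M$ has FDT. The complex $K$ is a free resolution of $R$, finitely generated in degrees $\le n$. This gives (3).

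Assume (3), and start with the free CW monoid of a finite presentation. For $k=1,\dots,n-2$ in turn, attach generators along the maps of Lemma 2.2. If $n<\infty$, then kill the remaining homotopy groups with generators of dimension $\ge n$. This gives (2).

Finally, finitely presented bi-$FP_n$ monoids are bi-$F_n$ by [GS, Theorems 7.12 and 7.15]. ∎

## 3. Compression and one-relation monoids

Let $M=\langle A\mid u_i=v_i\rangle$ be a finite presentation. Suppose that a nonempty word $w$ is a prefix and a suffix of every $u_i$ and every $v_i$. Choose $w$ shortest. Then no proper nonempty prefix of $w$ is a suffix of $w$, so distinct occurrences of $w$ in a word never overlap.

Let $U$ be the set of words with no factor $w$, including the empty word 1. Every word has a unique expression
$$z_0wz_1\cdots wz_r\qquad(r\ge0,\ z_j\in U).$$
Introduce letters $[x]$ for $x\in U$. For $u=wx_1w\cdots x_rw$, put $u'=[x_1]\cdots[x_r]$. The *compression* is the monoid
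$$S=\langle\,[x]\ (x\in U_0)\mid u_i'=v_i'\,\rangle,$$
where $U_0$ is the finite set of those $x$ that occur in the relations.

**Proposition 3.1.** If $S$ satisfies condition (2), so does $M$.

*Proof.* Let $Q$ be any monoid with chosen elements $[x]$, $x\in U$. Put
$$\Phi(Q)=U\sqcup(U\times Q\times U).$$
For $a,b\in U$, write $ab=z_0wz_1\cdots wz_r$ and define
$$
\begin{aligned}
a\cdot b&=\begin{cases}z_0&r=0,\\ (z_0,[z_1]\cdots[z_{r-1}],z_r)&r\ge1,\end{cases}\\
a\cdot(b,q,y)&=(z_0,[z_1]\cdots[z_r]\,q,y),\\
(x,q,a)\cdot b&=(x,q\,[z_0]\cdots[z_{r-1}],z_r),\\
(x,q,a)\cdot(b,q',y)&=(x,q\,[z_0]\cdots[z_r]\,q',y).
\end{aligned}
$$

*Claim.* If $Q$ is the free monoid on $[U]\sqcup C$, then $\Phi(Q)$ is a free monoid on $A\sqcup C^+$. The letter $\gamma\in C^+$ corresponds to $(1,\gamma,1)$.

For $\gamma\in C^*$, let $\hat\gamma$ be the word $w$ if $\gamma$ is empty, and the single letter $\gamma$ otherwise. Define a map $\Phi(Q)\to(A\sqcup C^+)^*$ that is the inclusion on $U$ and sends
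$$(x,\ \gamma_0[x_1]\gamma_1\cdots[x_r]\gamma_r,\ y)\ \longmapsto\ x\,\hat\gamma_0\,x_1\,\hat\gamma_1\cdots x_r\,\hat\gamma_r\,y .$$
This is a bijection: its inverse cuts a word at the letters of $C^+$ and at the occurrences of $w$. Under it, each of the four formulas becomes concatenation. This proves the claim.

Every $Q$ is a quotient of such a free monoid, so $\Phi(Q)$ is always a monoid.

By Proposition 2.3, $S$ has a resolution $Q_0$ as in (2) that begins with the displayed presentation. Form $Q$ by freely adjoining the 0-dimensional generators $[x]$ for $x\in U\setminus U_0$. As a space, $Q$ is a disjoint union of finite powers of $Q_0$, so its components are contractible. Let $C$ be its set of positive-dimensional generators.

The space $\Phi(Q)$ is a disjoint union of points and copies of $Q$. It is therefore a CW complex with contractible components, and its multiplication is continuous. Its cells are indexed by $\Phi(([U]\sqcup C)^*)$.

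The formulas only multiply the $Q$-coordinates and insert vertices. So, by the claim, $\Phi(Q)$ is a free CW monoid with generators $A\sqcup C^+$. The dimension of $\gamma\in C^+$ is the sum of the dimensions of its letters. These dimensions are positive, so there are finitely many generators in each dimension $<n$.

The 1-dimensional generators join $(1,u_i',1)$ to $(1,v_i',1)$, that is, $u_i$ to $v_i$. Hence $\pi_0\Phi(Q)=M$, and $\Phi(Q)$ is the required resolution. ∎

**Proof of Theorem C.** We verify the equivalent conditions (2) and (3). Condition (1) then follows from §5.

The first assertion is Proposition 3.1. For $M=\langle A\mid u=v\rangle$, use induction on $|u|+|v|$. If a word $w$ as above exists, the compression is a one-relation monoid with $|u'|+|v'|<|u|+|v|$, and Proposition 3.1 applies.

Otherwise $M$ is bi-$FP_\infty$ by [GS3]: Theorem B there covers the case where one side is empty, and the final section covers the other case. Also $M$ has FDT by [K00]. So (3) holds. ∎

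## 4. Realising horn fillings inside the nerve

We treat two cases together. A horn $\Lambda^m_i\subset\Delta^m$ with $m\ge2$ is *admissible* if $0<i\le m$ (the *left case*), or if $0<i<m$ (the *two-sided case*). Inner horns are admissible in both cases.

Let $L$ be a subcomplex of a simplicial set. Suppose an $m$-simplex $\tau$ has $d_j\tau\in L$ for $j\ne i$ and $d_i\tau\notin L$, where $\Lambda^m_i$ is admissible. Then $d_i\tau$ is nondegenerate, because its boundary lies in $L$. So is $\tau$, because a degenerate simplex is a degeneracy of a face that occurs twice.

Adding $\tau$ and its *free face* $d_i\tau$ is therefore a pushout of the horn. We call this an *expansion*, and write $L\nearrow L'$ for a finite sequence of expansions.

A horn can always be filled abstractly. Inside $BN$, however, its missing face may already be present, and then filling it is not an expansion. This section overcomes that difficulty.

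Let $N$ be spacious. The *degree* of an edge of $BN$ is the degree of its label. Put $T_s=(c^s,c^{-s})$. For an integer $s>\delta$, call a finite subcomplex $L\subseteq BN$ *$s$-prepared* if $T_s\in L$ and all edges of $L$ have $|\deg|<2s$. Call it *prepared* if it is $s$-prepared for some $s$.

**Lemma 4.1.** An $s$-prepared complex expands to a $2s$-prepared one. Every new cell has an edge of degree $\pm2s$. Every new cell that is not a face of $T_{2s}$ also has an edge of degree $\pm s$. All edges of new cells have degree $0$, $\pm s$ or $\pm2s$.

*Proof.* Put $x=c^s$ and make the following inner expansions in order.

| simplex | free face |
|---|---|
| $(x,x)$ | $d_1=(x^2)$ |
| $(x^{-1},x^{-1})$ | $d_1=(x^{-2})$ |
| $(x,x^{-1},x^{-1})$ | $d_2=(x,x^{-2})$ |
| $(x,x,x^{-2})$ | $d_1=T_{2s}$ |

At each step the other faces are present. The free face has an edge of degree $\pm2s$ and has not been added earlier, so it is absent. ∎

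A *marked simplex* is a simplex with a chosen vertex. Write it as $(u,v)$, where $u$ and $v$ are the sequences of entries before and after that vertex. Given $t$, put
$$[u|v]=(u,c^t,c^{-t},v).$$
Here the marked vertex has been replaced by three consecutive vertices $z^-,z',z^+$. We call the remaining vertices *unmarked*.

**Lemma 4.2.** Let $L$ be $s$-prepared and let $t=8s$. Let $\mathcal Z$ be a finite set of marked simplices of $L$, closed under deleting unmarked vertices. Form $L'$ by applying Lemma 4.1 three times and then adding all $[u|v]$, for $(u,v)\in\mathcal Z$, with their faces.

Then $L\nearrow L'$, the complex $L'$ is $t$-prepared, and every new cell has an edge with $|\deg|\ge2s$.

*Proof.* In a simplex of positive dimension, call a vertex a *peak* if all edges into it have degree $>5s$ and all edges out of it have degree $<-5s$. A simplex has at most one peak.

In $[u|v]$, the vertex $z'$ is a peak, and the edges at $z'$ have $|\deg|<11s$. Every face missing $z'$ lies in $L$. This proves the last two assertions.

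For a simplex with a peak, define its *core* as follows. Multiply the entry before the peak on the right by $c^{-t}$, and the entry after it on the left by $c^t$, where these entries exist. Then mark the peak and delete all identity entries.

Suppose $(u,v)$ has no identity entries, and consider a positive-dimensional face of $[u|v]$ containing $z'$. Its core is $(u,v)$ if it contains all unmarked vertices, and is shorter than $(u,v)$ otherwise.

If a member of $\mathcal Z$ has an identity entry, then $[u|v]$ is a degeneracy of the simplex given by a shorter member. So we may ignore such members. The empty pair gives $T_t$, which is already present. Process the other members in order of increasing length.

When we reach $(u,v)$, all faces of $[u|v]$ that miss $z'$ or an unmarked vertex are present. Four faces remain, obtained by deleting a subset of $\{z^-,z^+\}$. They are nondegenerate. They are distinct, because they differ in dimension or in the position of the peak.

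None of the four is present yet:

- They have a peak, so they are not in $L$ and do not come from the first two uses of Lemma 4.1.
- They have nonempty core and no edge of degree $\pm4s$, so they do not come from the third use.
- Their core is $(u,v)$, so they do not come from an earlier member of $\mathcal Z$.

If $u$ is nonempty, first add the face missing only $z^+$, and then add $[u|v]$. In both steps take the free face to be the one obtained by deleting $z^-$. These are inner expansions. If $u$ is empty, then $v$ is nonempty, and we exchange the roles of $z^-$ and $z^+$. ∎

An *ordered complex* is a finite simplicial complex with a linear order on each simplex, compatible with taking faces. We regard it as a simplicial set.

**Lemma 4.3.** Let $Y$ be obtained from a simplicial set $L$ by successive pushouts of admissible horns. Let $y\colon\Delta^q\to Y$ have its boundary in $L$. Then there are ordered complexes $D\subseteq W$ and a map $g\colon W\to Y$ with
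$$\Delta^q\subseteq W,\qquad \partial\Delta^q\subseteq D,\qquad D\nearrow W,\qquad g|_{\Delta^q}=y,\qquad g(D)\subseteq L.$$

*Proof.* We may assume that finitely many horns were attached, giving $L=Y_0\subset\dots\subset Y_r=Y$. Start with $D=W=\Delta^q$. It suffices to improve the condition $g(D)\subseteq Y_j$ to $g(D)\subseteq Y_{j-1}$ while keeping the other conditions. Write $Y_j=Y_{j-1}\cup_{\Lambda^m_i}\Delta^m$.

Call a simplex $\rho$ of $D$ *bad* if $g(\rho)\notin Y_{j-1}$. Such a simplex lifts uniquely to $\Delta^m$. The lift is a monotone labelling of its vertices by $\{0,\dots,m\}$ that uses every label other than $i$, and possibly $i$ as well. A face of $\rho$ is bad exactly when it still uses every label other than $i$. So a minimal bad simplex uses each of these labels exactly once and does not use $i$.

Choose a minimal bad simplex $F$. Adjoin to $W$ a new vertex $z$ and the simplices $\rho\cup z$, for $F\subseteq\rho\in D$, together with their faces. In $\rho\cup z$, place $z$ directly after the last vertex with label $<i$, and give it the label $i$. This defines the orders and extends $g$. The definitions agree on overlaps, because the intersection of two such $\rho$ still contains $F$. Call the result $W'$.

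Let $D'$ be the stellar subdivision
$$D'=\{\rho\in D:F\not\subseteq\rho\}\ \cup\ \{\rho\cup z:\rho\cup F\in D,\ F\not\subseteq\rho\},$$
where $\rho$ may be empty in the second set.

Starting from $D'$, add the pairs $(\rho,\rho\cup z)$ with $F\subseteq\rho\in D$ in order of dimension. These are admissible expansions, because $\dim\rho\ge1$, the vertex $z$ is never first, and $z$ is never last when $i<m$. Follow them by the old expansions from $D$ to $W$. This shows $D'\nearrow W'$.

No simplex of $\partial\Delta^q$ is bad, so $\partial\Delta^q\subseteq D'$. A bad simplex containing $z$ uses the label $i$, so it is not minimal. Hence $D'$ has one fewer minimal bad simplex than $D$. Repeat until none remain. ∎

**Proposition 4.4.** Let $L\subseteq BN$ be prepared. Let $Y$ be obtained from $L$ by successive pushouts of admissible horns, and let $Y\to BN$ extend the inclusion of $L$. Suppose $\sigma$ is the image of a $q$-simplex of $Y$, $q\ge1$, whose boundary lies in $L$. Then $L\nearrow L'$ for some prepared $L'\subseteq BN$ containing $\sigma$.

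*Proof.* Take $D\subseteq W$ from Lemma 4.3, and write $g$ for the composite $W\to BN$. By Lemma 4.1, we may assume that $L$ is $s$-prepared with $s>2\delta+|\deg g(e)|$ for every edge $e$ of $W$.

*Step 1: move the vertices.* Number the vertices of $W$ as $z_1,\dots,z_p$, and put $t_j=8^js$. Let $h_j(z_i)=t_i$ for $i\le j$, and $h_j(z_i)=0$ for $i>j$. Define $g_j\colon W\to BN$ on ordered edges by
$$g_j(a,b)=c^{-h_j(a)}\,g(a,b)\,c^{h_j(b)}.$$
Then $g_0=g$, and
$$\big|\deg g_j(a,b)-(h_j(b)-h_j(a))\big|<s.\tag{$*$}$$

For a simplex $\rho\ni z_j$ of $W$, let $[\rho]_j$ be the simplex $[u|v]$ formed from $g_{j-1}(\rho)$, marked at $z_j$, with $t=t_j$. Deleting $z^-$ and $z^+$ from it gives $g_j(\rho)$. Deleting $z'$ and one of $z^\pm$ gives $g_{j-1}(\rho)$.

Put $L_0=L$. Obtain $L_j$ from $L_{j-1}$ by Lemma 4.2, adding the simplices $[\rho]_j$ for $z_j\in\rho\in D$. Inductively, $L_j$ is $t_j$-prepared and contains $g_j(D)$.

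*Step 2: general position.* For $1\le i<j$, let $I_{ij}$ be the open interval of radius $s$ about $t_j-t_i$. The centres are distinct multiples of $8s$, so these intervals are pairwise disjoint. Also $I_{ij}\subset(3t_j/4,\ t_j-s)$.

By $(*)$, the image under $g_p$ of an edge between $z_i$ and $z_j$ has $|\deg|\in I_{ij}$. Hence $g_p$ sends the positive-dimensional simplices of $W$ injectively to cells of $BN$.

We claim that if $\dim\rho\ge1$ and $g_p(\rho)\in L_p$, then $\rho\in D$. Let $z_j$ be the vertex of $\rho$ with the largest index.

The cell $g_p(\rho)$ has an edge with $|\deg|>6t_{j-1}$, so it is not in $L_{j-1}$. All its edges have $|\deg|<t_j$, so it was not added after stage $j$. Its edge degrees also rule out the cells supplied by Lemma 4.1.

It is therefore a face of $[\rho_1]_j$ for some $\rho_1\in D$. By uniqueness of the peak, $z_j$ corresponds to $z'$. In $[\rho_1]_j$, the edge between $z'$ and another vertex has $|\deg|\in I_{ij}$ if that vertex is $z_i$ with $i<j$, and has $|\deg|>t_j-s$ otherwise. Thus every vertex of $\rho$ belongs to $\rho_1$, which proves the claim.

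It follows that $g_p$ carries the expansions $D\nearrow W$ to expansions $L_p\nearrow L_p\cup g_p(W)$. The resulting complex contains $g_p(\Delta^q)$.

*Step 3: move back.* Suppose $g_j(\Delta^q)$ is present and $g_{j-1}(\Delta^q)$ is not. Then $z_j\in\Delta^q$. If $z_j$ is not the last vertex of $\Delta^q$, let $\tau$ be $[\Delta^q]_j$ with $z^+$ deleted. Otherwise delete $z^-$ instead. In either case $z'$ is an inner vertex of $\tau$.

Deleting the remaining $z^\pm$ from $\tau$ gives $g_j(\Delta^q)$. Deleting an unmarked vertex gives a simplex of $L_j$, because $\partial\Delta^q\subseteq D$. Deleting $z'$ gives $g_{j-1}(\Delta^q)$. So one inner expansion adds $g_{j-1}(\Delta^q)$.

Descending from $j=p$, we reach $g_0(\Delta^q)=\sigma$. All edges used have $|\deg|<2t_p$, so the final complex is $t_p$-prepared. ∎

## 5. Proofs of Theorems A and B

### 5.1 Two functors

Let $EN$ be the nerve of the right Cayley graph category of $N$. A simplex of $EN$ is a simplex of $BN$ together with a choice of first vertex in $N$. For $Y\to BN$, put $\widetilde Y=Y\times_{BN}EN$.

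Attaching a simplex or an admissible horn to $Y$ attaches $N$ copies of it to $\widetilde Y$, because every new simplex contains the vertex 0.

For a simplicial set $L$ with one vertex, put $P(L)=|\mathfrak C[L](*,*)|$, where $\mathfrak C$ is the left adjoint of the homotopy coherent nerve. Write $\mathcal N$ for the coherent nerve of a topological monoid. We use the following standard facts. See [Lu], §1.1.5, Theorems 2.2.0.1 and 2.2.5.1, Lemma 2.2.5.2 and Corollary 2.2.5.6.

- **(P1)** $P(L)$ is a free CW monoid with one generator, a cube $I^{q-1}$, for each $q$-cell of $L$ with $q\ge1$.
- **(P2)** $P(BN)$ is a resolution of $N$. Attaching an inner horn to $L$ induces a homotopy equivalence on $P(L)$. The natural map $P(K\times L)\to P(K)\times P(L)$ is a homotopy equivalence.
- **(P3)** The unit $L\to\mathcal NP(L)$ is a weak equivalence in the Joyal model structure. For $q\ge2$, a map $\partial\Delta^q\to L$ extends over $\Delta^q$ in $\mathcal NP(L)$ exactly when the induced map $\partial I^{q-1}\to P(L)$ is null-homotopic.

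For $k\ge1$, call $L\subseteq BN$ *$k$-good* if

- $\widetilde L$ is $(k-1)$-connected, in the left case;
- the fibres of $P(L)\to N$ are $(k-2)$-connected, in the two-sided case.

Expansions preserve this property.

**Lemma 5.1.** Let $L$ be $k$-good. Let $\sigma$ be a $q$-simplex of $BN$ with boundary in $L$, where $1\le q\le k$. Then there is a map $Y\to BN$ as in Proposition 4.4 such that $\sigma$ is the image of a simplex of $Y$ with boundary in $L$.

*Proof. Two-sided case.* Attach inner horns to $L$ to obtain a quasicategory $Y$. The inclusion of $L$ extends to a map $Y\to BN$. If $q=1$, then $\sigma$ lifts because the edges of $L$ generate $N$.

Let $q\ge2$. The sphere $\partial I^{q-1}\to P(L)$ lies in one fibre, so $\partial\sigma$ has a filler in $\mathcal NP(L)$ by (P3). The map $L\to\mathcal NP(L)$ is injective, because its composite with $\mathcal NP(L)\to BN$ is injective. It is therefore a trivial cofibration.

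Quasicategories are fibrant [Lu, Theorem 2.4.6.1], so $L\to Y$ extends over $\mathcal NP(L)$. Thus $\partial\sigma$ has a filler in $Y$. Its image is $\sigma$, because a simplex of $BN$ of dimension $\ge2$ is determined by its boundary.

*Left case.* By the small object argument, attach admissible horns over $BN$ until $Y\to BN$ has the lifting property for all of them. Then $Y$ has one vertex.

Let $a$ label an edge of $L$. The horns $\Lambda^2_1$ and $\Lambda^2_2$ show that $m\in N$ labels an edge of $Y$ if and only if $ma$ does. Since $\widetilde L$ is connected, every element of $N$ labels an edge of $Y$. So the lifting property also holds for $\Lambda^1_1$, and $Y\to BN$ is a right fibration. Its fibre $F$ is a Kan complex.

The vertex 1 is initial in $EN$. This gives a homotopy, stationary at 1, from the constant map to the identity of $EN$. Lift it along the right fibration $\widetilde Y\to EN$ to a homotopy that is stationary on $F$ and ends at the identity [Lu, dual of Corollary 2.1.2.7]. This deforms $\widetilde Y$ onto $F$. Hence $F\simeq\widetilde Y\simeq\widetilde L$ is $(k-1)$-connected.

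Now attach simplices of dimension $>k$ to obtain $Y'\to BN$ with the lifting property for all $\partial\Delta^m\subset\Delta^m$ with $m>k$. This is still a right fibration. Indeed, a horn with $m\le k+1$ lies in $Y$, and for larger $m$ we can fill first the missing face and then the simplex.

The fibre of $Y'$ is contractible: boundaries of simplices of dimension $\le k$ can be filled in $F$, and the others can be filled by construction. A right fibration with contractible fibres is a trivial fibration [Lu, dual of Lemma 2.1.3.4]. So $\sigma$ lifts to $Y'$ with the given boundary. As $q\le k$, the lift lies in $Y$. ∎

### 5.2 Building the scheme

In this subsection, assume that $N$ is left-$F_n$ in the left case, and that $N$ has FDT and is bi-$FP_n$ in the two-sided case.

**Lemma 5.2.** Let $L$ be finite and $k$-good, with $k<n$. There is a finite set $\Sigma$ of cells of dimension $\le k+1$ with the following property. If $L'\supseteq\Sigma$ is obtained from $L$ by expansions and attachments of $(k+1)$-cells, then $L'$ is $(k+1)$-good.

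*Proof. Two-sided case.* Lemma 2.2 gives finitely many $(k-1)$-spheres in $P(L)$. They are null-homotopic in the $k$-skeleton of $P(BN)$. The null-homotopies involve only a finite set $\Sigma$ of cells of $BN$, all of dimension $\le k+1$. By (P1) and (P2), the inclusion $P(L)\to P(L')$ is $(k-1)$-connected. So Lemma 2.2 applies.

*Left case.* Let $X$ be an equivariant classifying space with $N$-finite $(k+1)$-skeleton. By [GS, Theorem 6.3], there are equivariant cellular maps $f\colon|EN|\to X$ and $h\colon X\to|EN|$ and an equivariant homotopy $hf\simeq\mathrm{id}$.

Both $X^{(k+1)}$ and $|\widetilde L|\times I$ are covered by the translates of a compact set. So there is a finite $L_1\supseteq L$ such that $|\widetilde L_1|$ contains $h(X^{(k+1)})$ and the track of the homotopy on $|\widetilde L|$. Every $k$-sphere in $\widetilde L$ is then null-homotopic in $\widetilde L_1$.

Let $\Sigma$ consist of the cells of $L_1$ of dimension $\le k+1$. The inclusion $\widetilde L\to\widetilde L'$ is $k$-connected, and it is trivial on $\pi_k$ by cellular approximation. Hence $\widetilde L'$ is $k$-connected. ∎

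**Proposition 5.3.** If $N$ is also countable and spacious, then $BN$ has an $n$-finite collapsing scheme that is left guarded in the left case and guarded in the two-sided case.

*Proof.* Some finite set of edges forms a 1-good complex. In the two-sided case take a generating set, and in the left case use [GS, Theorem 6.13]. Add $T_s$ for large $s$ to obtain a prepared 1-good complex $L_1$. Declare its cells essential. Enumerate the cells of $BN$ as $\sigma_1,\sigma_2,\dots$.

Suppose $L_j$ is prepared and $k$-good, where $k=\min(j,n)$. Any finite set of cells of dimension $\le k$ can be added by expansions, keeping both properties. To see this, apply Lemma 5.1 and Proposition 4.4 to their faces in order of dimension. Add in this way those of $\sigma_1,\dots,\sigma_j$ that have dimension $\le k$.

If $j<n$, also take the set $\Sigma$ given by Lemma 5.2 for $L_j$. Add all faces of dimension $\le k$ of its members by expansions. Then attach its missing $(k+1)$-cells and declare them essential. This last operation adds no edges.

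The resulting complex $L_{j+1}$ is prepared and $\min(j+1,n)$-good.

The union of the $L_j$ contains every cell of dimension $\le n$. Declare any cells outside the union essential. In each expansion, pair the free face with the added simplex. The other faces of that simplex were present earlier, so the pairing is well founded. Stage $j$ creates finitely many essential cells, all of dimension $j+1$. So the scheme is $n$-finite, and it is guarded as required because only admissible horns were used. ∎

### 5.3 Completing the proofs

**Lemma 5.4.** For any monoid $N$, if $BN$ has a 3-finite guarded scheme, then $N$ has FDT.

*Proof.* Take the essential cells of dimension $\le3$. Close this set under taking faces and under passing from a redundant cell to its partner. By well-foundedness and König's lemma, the result is a finite subcomplex $L$.

The remaining cells can be attached in the order given by the scheme, as in [B92] or [He, §3]. So $BN$ is built from $L$ by attaching inner horns and cells of dimension $\ge4$. By (P1) and (P2), the map $P(L)\to P(BN)$ is 2-connected. Thus $P(L)$ has finitely many generators and simply connected fibres. ∎

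**Lemma 5.5.** Each of bi-$FP_n$, left-$F_n$ and FDT holds for $M$ if and only if it holds for $M\times\mathbb Z$.

*Proof.* The property bi-$FP_n$ passes to $M\times\mathbb Z$ by tensoring resolutions. Both bi-$FP_n$ and left-$FP_n$ pass to retracts [P06, Theorem 3].

The property left-$F_n$ passes to $M\times\mathbb Z$ by [GS, Proposition 6.26]. Conversely, suppose $M\times\mathbb Z$ is left-$F_n$. Then $M$ is left-$FP_n$, which suffices when $n=1$ [GS, Theorem 6.13].

If $n\ge2$, take a simply connected free $(M\times\mathbb Z)$-CW complex $X$ with finitely many equivariant cells [GS, Proposition 6.16]. Then $X/\mathbb Z$ is an $M$-finite free $M$-CW complex with fundamental group $\mathbb Z$. Attaching one free 2-cell shows that $M$ is left-$F_2$. Hence $M$ is left-$F_n$ by [GS, Theorem 6.15].

For FDT, note that $M$ is finitely presented if and only if $M\times\mathbb Z$ is. We claim that a finitely presented monoid $M$ has FDT if and only if the following holds.

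> (†) Every finite $L\subseteq BM$ lies in a finite $L'\subseteq BM$ such that all loops in $P(L)$ are null-homotopic in $P(L')$.

Any finite $L$ can be enlarged so that $P(L)$ has connected fibres. To do this, first make its edges generate $M$ and choose finitely many defining relations on them. Then add the 2-simplices $(a_1\cdots a_{i-1},a_i)$ for each side $a_1\cdots a_r$ of each relation.

For such an $L$, FDT gives finitely many loops whose translates normally generate all the fundamental groups. These loops die in $P(BM)$, hence in some $P(L')$ with $L'$ finite. This proves (†).

Conversely, take such an $L$ and take $L'$ from (†). Map the extra generators of $P(L')$ of dimensions 0 and 1 cellularly into $P(L)$, over $M$. This is possible because the fibres are connected. For each extra 2-dimensional generator, attach a generator to $P(L)$ along the image of its boundary. The result has finitely many generators and the same 1-skeleton as $P(L)$, and every loop dies in it. So $M$ has FDT.

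Condition (†) passes to retracts by functoriality, and to direct products by (P2). Since $\mathbb Z$ has FDT, the lemma follows. ∎

**Proof of Theorem A.** For a countable spacious monoid $N$, Proposition 5.3 and the theorem of [GS] show that $N$ is left-$F_n$ exactly when $BN$ has an $n$-finite left guarded scheme. Apply this to $N=M\times\mathbb Z$ and use Lemma 5.5. ∎

**Proof of Theorem B.** Let $N$ be spacious. If $N$ satisfies (3), it is countable, and Proposition 5.3 gives an $n$-finite guarded scheme on $BN$. Conversely, such a scheme gives bi-$FP_n$ by [GS] and FDT by Lemma 5.4. Applying this to $N=M\times\mathbb Z$ and using Lemma 5.5 proves (1)⇔(3). The rest is Proposition 2.3. ∎

## 6. Sharpness

**Proposition 6.1.** Let $G$ be a countable group that is not finitely generated, and let $M=G\cup\{0\}$. Then $M$ is left-$F_\infty$, but $BM$ has no 3-finite left guarded scheme.

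*Proof.* A monoid with zero is left-$F_\infty$ [GS, Corollary 6.23].

Consider a left guarded scheme and a cell $(x,0,0)$ with $x\in G\setminus\{1\}$. A redundant cell occurs exactly once among the faces of its partner. Each face of $(x,0,0)$ occurs twice, so this cell is not collapsible.

Suppose it is redundant, and is the face $d_i$ of its partner $\tau$. The following choices make it occur twice and are excluded:

- $i=2$ and $\tau=(x,0,b,0)$;
- $i=3$ and $\tau=(x,0,a,b)$ with $ab=0$;
- $i=4$ and $\tau=(x,0,0,a)$.

Hence $\tau=(a,b,0,0)$ with $a,b\in G$. Its first three faces are $(b,0,0)$, $(ab,0,0)$ and $(a,0,0)$. Each of $a,b,ab$ lies in the subgroup generated by the other two. By well-founded induction, $G$ is generated by the elements $y$ for which $(y,0,0)$ is essential. So there are infinitely many essential 3-cells. ∎

In Theorem B, condition (3) cannot be replaced by bi-$F_n$, already for $n=3$. There are finitely presented bi-$FP_3$ monoids without FDT [PO, KO]. The next result gives the corresponding gap one dimension lower. The construction is modelled on quotients by idempotent ideals in ring theory and on Cornulier's presentations of permutational wreath products.

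**Proposition 6.2.** There is a finitely generated inverse monoid that is bi-$F_2$ but not finitely presented.

*Proof.* Houghton's group $H=H_3$ is finitely presented [B87]. It acts 2-transitively on a countably infinite set $\Omega$, with point stabilisers isomorphic to $H$. So $G=H\times H$ acts transitively on $\Omega^2$, with finitely generated stabilisers and three orbits on pairs of distinct points.

Let $N_0$ be the semidirect product of the semilattice of finite subsets of $\Omega^2$, under union, with $G$. This is an inverse monoid. Write its elements as $e_Fg$, with $F\subset\Omega^2$ finite and $g\in G$.

The monoid $N_0$ is finitely presented. Adjoin to $G$ an idempotent $e$ that commutes with generators of one point stabiliser, and with three conjugates of $e$ representing the three orbits of pairs. These relations make the conjugates of $e$ into commuting idempotents indexed by $\Omega^2$, so they bring every word to the form $e_Fg$.

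Adjoin a zero to $N_0$ to obtain $N$. Choose a finite presentation $\langle A\mid\mathcal R\rangle$ of $N$ that has a letter $z$ for zero and includes $az=z=za$ for all $a\in A$.

View $\Omega^2$ as the edge set of a complete bipartite graph. Let $M$ be the quotient of $N$ by the relations $e_F=0$ for all cycles $F$. It is a finitely generated inverse monoid. The relation $e_F=0$ kills only those $e_{F'}g$ for which $F'$ contains a translate of $F$. A cycle contains no shorter cycle, so no finite subset of these relations suffices. Thus $M$ is not finitely presented.

Let $X$ be the two-sided Cayley graph of $M$ with free 2-cells attached for $\mathcal R$. By the proof of [GS, Theorem 7.12], attaching further cells for all the relations $e_F=z$ makes every component simply connected. We show that their boundaries are already null-homotopic in $X$.

Let $e$ be a word representing $e_F$ in $N$. We must compare the paths from $(1,0)$ to $(0,1)$ labelled $e$ and $z$. Since $e=ee$ and $z=zz$ follow from $\mathcal R$, we may replace these labels by $ee$ and $zz$. Both paths then pass through $(0,0)$ halfway. Their first halves lie in $X\cdot0$ and their second halves in $0\cdot X$.

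The complex $X\cdot0$ is simply connected. Its edges labelled $z$ from $(m,0)$ to $(0,0)$, for $m\ne0$, form a spanning tree. The cell for $zz=z$ kills the $z$-loop at $(0,0)$, and the cells for $az=z$ then kill all remaining edges. By symmetry, $0\cdot X$ is simply connected too.

So the two paths are homotopic, and the components of $X$ are simply connected. Hence $M$ is bi-$F_2$ by [GS, Proposition 7.9]. ∎
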